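\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\Grass}{Grass}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\ratmap}{\dashrightarrow}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Lie}{\mathcal{L}}

\title[Maehara--Severi via the trace map]{The Maehara--Severi theorem for maps of general type via the trace map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

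\begin{abstract}
We give a short proof of the theorem of Bartsch, Javanpeykar and Rousseau that a smooth variety in characteristic zero admits, up to equivalence, only finitely many dominant rational maps of general type.
The logarithmic forms which descend along a family of maps carry a connection, obtained by differentiating and then taking a trace, and are therefore constant in the family.
This computation replaces the weak positivity of direct images. The proof also dispenses with Hilbert schemes, flattening, and the study of orbifold bases in families.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a classical theorem of Severi, only finitely many smooth projective curves of genus at least two are dominated by a given variety.
Maehara \cite{Maehara} extended this to targets of general type of any dimension, subject to a uniformity statement for pluricanonical maps which was later supplied by \cite{HM, Takayama, Tsuji}; see \cite{GP} for an account.
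Recently, Bartsch, Javanpeykar and Rousseau \cite{BJR} showed that it is enough for the \emph{map} to be of general type in Campana's sense.
The purpose of this paper is to give a simpler proof of their theorem.
\smallbreak

We first recall the definitions, which go back to \cite{Ca04, Ca11}.
Dominant rational maps $f\colon X\ratmap Y$ and $f'\colon X\ratmap Y'$ are \emph{equivalent} if they differ by a birational map between $Y$ and $Y'$, that is, if $k(Y)=k(Y')$ as subfields of $k(X)$.
Suppose that $X$ is smooth and that $Y$ is smooth and proper.
Choose a proper birational morphism $X'\to X$, with $X'$ smooth, on which $f$ becomes a morphism.
For a prime divisor $P\subset Y$, let $m_f(P)$ be the least coefficient, in the pullback of $P$ to $X'$, of a component which dominates $P$; if there is no such component, put $m_f(P)=\infty$.
The \emph{orbifold base} of $f$ is
\[ \Delta_f=\sum_P\Bigl(1-\frac{1}{m_f(P)}\Bigr)P. \]
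(It does not depend on $X'$, although we will not use this.)

\begin{definition}\label{def:gt}
A dominant rational map $f\colon X\ratmap Y$ of smooth varieties is \emph{of general type} if $K_{Y'}+\Delta_{f'}$ is big for every equivalent map $f'\colon X\ratmap Y'$ with $Y'$ smooth and proper.
\end{definition}

This is the condition $\kappa(f)=\dim Y$ of \cite[Definition~1.1]{BJR}.
The variety $X$ need not be proper, and the fibers of $f$ need not be connected.

\begin{alphtheorem}[Bartsch--Javanpeykar--Rousseau]\label{thm:main}
Over an algebraically closed field $k$ of characteristic zero, the dominant rational maps of general type from a fixed smooth variety $X$ fall into finitely many equivalence classes.
\end{alphtheorem}

Theorem~\ref{thm:main} contains Maehara's theorem.
As explained in \cite{BJR}, it also yields its logarithmic version and answers Campana's question on the finiteness of Bogomolov sheaves.
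\smallbreak

We deduce Theorem~\ref{thm:main} from a statement in which the orbifold base does not appear.
Let $X$ be a smooth projective variety, let $D\subset X$ be a simple normal crossings divisor, and fix integers $p,r\geq1$.
For a subfield $k\subseteq L\subseteq k(X)$ of transcendence degree $p$, write $\omega_L=\bigwedge^p\Omega^1_{L/k}$ and
\begin{equation}\label{eq:V}
V=\HH^0\bigl(X,\Omega^p_X(\log D)^{\otimes r}\bigr),\qquad V(L)=V\cap\omega_L^{\otimes r}.
\end{equation}
Thus $V(L)$ consists of the forms in $V$ which descend to $L$; it is the space called $T_r$ in \cite{BJR}.
Since $\omega_L^{\otimes r}$ is one-dimensional over $L$, the ratio of two nonzero elements of $V(L)$ lies in $L$.

\begin{alphtheorem}\label{thm:fields}
For fixed $(X,D)$, $p$ and $r$, only finitely many subfields $L\subseteq k(X)$ of transcendence degree $p$ are generated over $k$ by the ratios of the nonzero elements of $V(L)$.
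\end{alphtheorem}

To pass from Theorem~\ref{thm:fields} to Theorem~\ref{thm:main}, one needs a single $r$ which works for all maps of general type with $p$-dimensional target.
As in \cite{BJR}, we take it from the effective birationality theorem of Hacon--McKernan--Xu (Theorem~\ref{thm:hmx}).
That theorem and resolution of singularities are the only deep results we use, and Theorem~\ref{thm:fields} needs only the latter.
\smallbreak

The main point is that $V(L)$ cannot move when $L$ varies in a family over a projective base $T$.
Following Maehara, we view these spaces as a subbundle $\mathcal W\subseteq V\otimes\OO_T$, which is constant as soon as its degree on every curve is nonnegative.
In \cite{Maehara} and \cite[\S2]{GP} this inequality comes from the semipositivity of direct images of pluricanonical sheaves, and in \cite[\S\S4--5]{BJR} from weak positivity for log canonical pairs \cite{DM}.
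We show instead that $\mathcal W$ has a connection, so that its degree is zero.
For a family of generically finite maps of degree $d$ depending on one parameter $t$, the connection is
\[ \nabla_{\partial/\partial t}\,\alpha=\frac1d\Tr\Bigl(\frac{\partial\alpha}{\partial t}\Bigr). \]
One has to check that the right-hand side acquires no new poles.
This is Lemma~\ref{lem:key}, which is proved by comparing a log discrepancy with a ramification index.

Since the lemma concerns one valuation at a time, no flat or neat model of the family is required.
Moreover, we take $T$ inside the Grassmannian of $V$ itself.
This makes unnecessary the bounds on graphs, the Hilbert schemes, the comparison of orbifold bases in families, and the induction on the fiber dimension which occur in \cite{BJR}.
\smallbreak

Traces have a long history in this subject.
They enter the proofs of Severi's theorem for curves through the correspondences $f^*f_*$ \cite{HS, Kani}, and the trace splitting of $\OO_Y\to f_*\OO_X$ is a standard tool for studying deformations of finite morphisms; see for instance \cite{HKP}.
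That a bundle with a connection has degree zero goes back to Weil and Atiyah \cite{Atiyah}.
What we add is the pole estimate of Lemma~\ref{lem:key}, which makes averaging available for rational maps and logarithmic pluricanonical forms, and the direct passage from rigidity to finiteness in Section~\ref{sec:proof}.

\subsection{Conventions}
The field $k$ is algebraically closed of characteristic zero, and varieties over $k$ are integral and separated.
A \emph{function field} is a finitely generated extension of $k$, and all subfields contain $k$.
An \emph{snc pair} $(X,D)$ is a smooth variety with a reduced, possibly empty, simple normal crossings divisor.
We use resolution of singularities \cite{Hironaka} without further comment.

\section{Preliminaries}

This section fixes notation and collects some standard facts on valuations and differential forms.

\subsection{Divisorial valuations}

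A \emph{divisorial valuation} of a function field $K$ is a surjective valuation $v\colon K^\times\to\mathbb Z$, trivial on $k$, whose residue field $\kappa(v)$ has transcendence degree $\trdeg K-1$.
We write $\OO_v$ for its valuation ring.
A prime divisor $E$ on a smooth model of $K$ defines a divisorial valuation $v_E$.
Conversely, by a lemma of Zariski \cite[Lemma~2.45]{KM}, any finitely many divisorial valuations of $K$ are defined by prime divisors on a suitable smooth blowup of any given projective model of $K$.

If $L\subseteq K$ and $v|_L=ew$, with $w$ a divisorial valuation of $L$ and $e\geq1$, we say that $v$ \emph{lies over} $w$ with \emph{ramification index} $e$.

\begin{lemma}\label{lem:val}
Let $L\subseteq K$ be function fields.
\begin{enumerate}[label=(\roman*)]
\item A divisorial valuation of $K$ is either trivial on $L$ or lies over a divisorial valuation of $L$.
\item Suppose that $K/L$ is finite. Let $w$ be a divisorial valuation of $L$ and let $g\in K$. If $v(g)>-e$ whenever $v$ lies over $w$ with ramification index $e$, then $\Tr_{K/L}(g)\in\OO_w$.
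\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose that $v|_L=ew$ with $e\geq1$ and $w\colon L^\times\to\mathbb Z$ surjective.
Elements of $\OO_v$ whose residues are algebraically independent over $\kappa(w)$ are algebraically independent over $L$.
Hence $\trdeg\kappa(w)\geq\trdeg\kappa(v)-\trdeg_LK=\trdeg L-1$.
The reverse inequality holds for every nontrivial valuation.

(ii) Every extension of $w$ to $K$ has finite ramification index and residue degree, so it is of the form $v/e$ with $v$ divisorial.
Extend $w$ to a Galois closure of $K/L$.
By assumption all conjugates of $g$ have value greater than $-1$, and so does their sum.
As $w$ takes integer values on $L^\times$, this sum lies in $\OO_w$.
\end{proof}

\subsection{Logarithmic forms}\label{sec:forms}

For function fields $F\subseteq L\subseteq K$ with $p=\trdeg_FL$, put $\omega_{L/F}=\Omega^p_{L/F}$; we omit $F$ when $F=k$.
Pullback of forms is injective in characteristic zero, so we regard $\omega_{L/F}^{\otimes r}$ as a subspace of $(\Omega^p_{K/F})^{\otimes r}$.
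If $K/L$ is finite, then $\omega_{K/F}^{\otimes r}=K\otimes_L\omega_{L/F}^{\otimes r}$, and we define
\[ \Tr\colon\omega_{K/F}^{\otimes r}\to\omega_{L/F}^{\otimes r},\qquad \Tr(g\alpha)=\Tr_{K/L}(g)\,\alpha\quad(g\in K,\ \alpha\in\omega_{L/F}^{\otimes r}). \]

Let $(X,D)$ be an snc pair.
A rational section of $\Omega^p_X(\log D)^{\otimes r}$ is \emph{logarithmic along} a prime divisor $E$ if it lies in the stalk of this sheaf at the generic point of $E$.
For $E\not\subseteq D$, this just means that it is regular along $E$.
It is \emph{logarithmic on $(X,D)$} if it is a global section.
As the sheaf is locally free, this may be checked along prime divisors.

Let $v$ be a divisorial valuation of $K$.
By \emph{coordinates at $v$} we mean a uniformizer $x_1$ together with elements $x_2,\dots,x_n\in\OO_v$ whose residues form a transcendence basis of $\kappa(v)$.
The $dx_i$ then form a basis of $\Omega^1_{\OO_v/k}$.
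We set
\[ \Lambda_v=\OO_v\frac{dx_1}{x_1}\oplus\OO_v\,dx_2\oplus\dots\oplus\OO_v\,dx_n,\qquad \lambda_v=\frac{dx_1}{x_1}\wedge dx_2\wedge\dots\wedge dx_n. \]
Any $g\in K^\times$ can be written as $ux_1^{v(g)}$ with $u$ a unit, and therefore
\begin{equation}\label{eq:dlog}
\frac{dg}{g}=v(g)\frac{dx_1}{x_1}+\frac{du}{u}\in\Lambda_v.
\end{equation}
Suppose that $v$ lies over a valuation $w$ of $L$ with ramification index $e$, and let $y_1,\dots,y_p$ be coordinates at $w$.
Applying \eqref{eq:dlog} to $y_1$ gives $\lambda_w\in\bigwedge^p\Lambda_v$.
If $K/L$ is finite, we take $x_i=y_i$ for $i\geq2$.
Then \eqref{eq:dlog} shows that $\lambda_w/\lambda_v\equiv e$ modulo $x_1$, so that
\begin{equation}\label{eq:hurwitz}
\OO_v\lambda_w=\OO_v\lambda_v.
\end{equation}

\section{Descending forms for maps of general type}

In this section we check that maps of general type give subfields of the kind counted in Theorem~\ref{thm:fields}.
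We use the following special case of \cite[Theorem~1.3(3)]{HMX}, which applies because the set of coefficients below satisfies the descending chain condition.

\begin{theorem}[Hacon--McKernan--Xu]\label{thm:hmx}
For each $p\geq1$ there is an integer $r_p\geq1$ with the following property.
Let $Y$ be a smooth projective variety of dimension $p$, and let $\Delta$ be a $\mathbb Q$-divisor with snc support and coefficients in $\{1-\frac1m : m\in\mathbb Z_{\geq1}\}\cup\{1\}$.
If $K_Y+\Delta$ is big, then the linear system $|\lfloor r_p(K_Y+\Delta)\rfloor|$ maps $Y$ birationally onto its image.
\end{theorem}

The next argument is a variant of \cite[Lemma~2.5]{BJR}, itself modeled on \cite{Ca04}, with Zariski's lemma in place of flattening.

\begin{proposition}\label{prop:generate}
Let $X$ be a smooth variety and let $(\overline X,D)$ be a projective snc pair such that $\overline X\setminus D$ is a dense open of $X$.
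Let $f\colon X\ratmap Y$ be of general type, with $p=\dim Y\geq1$, and put $L=k(Y)$.
Define $V(L)$ by \eqref{eq:V}, using $(\overline X,D)$ and $r=r_p$.
Then $L$ is generated by the ratios of the nonzero elements of $V(L)$.
\end{proposition}
\begin{proof}
On any smooth projective model $Y$ of $L$, the definition of $m_f$ gives
\begin{equation}\label{eq:m}
m_f(P)\leq e\quad\text{if $E$ is a prime divisor of $\overline X\setminus D$ with $v_E|_L=ev_P$,}
\end{equation}
since the strict transform of $E$ dominates $P$ and has coefficient $e$ in its pullback.
We choose the model so that:
\begin{enumerate}[label=(\alph*)]
\item for every prime divisor $E\subset\overline X$, the valuation $v_E$ is trivial on $L$ or lies over $v_P$ for a prime divisor $P\subset Y$;
\item the support of $\Delta_f$ is snc.
\end{enumerate}
To do so, start with any smooth projective model.
By flatness, (a) holds for every $E$ which meets a dense open on which $f$ is a smooth morphism.
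Finitely many $E$ remain, and by Lemma~\ref{lem:val}(i) and Zariski's lemma we obtain (a) after blowing up $Y$.
Further blowups preserve (a).
Now let $Y^\circ\subseteq Y$ be the image of a dense open of $\overline X\setminus D$ on which $f$ is a smooth morphism.
Then $Y^\circ$ is open, and $m_f(P)=1$ for every $P$ meeting $Y^\circ$, by \eqref{eq:m}.
We obtain (b) by blowing up outside $Y^\circ$ until its complement is an snc divisor.

By Definition~\ref{def:gt}, the divisor $K_Y+\Delta_f$ is big.
By Theorem~\ref{thm:hmx}, it now suffices to show that every
\[ \alpha\in\HH^0\bigl(Y,\omega_Y^{\otimes r}(\lfloor r\Delta_f\rfloor)\bigr)\subseteq\omega_L^{\otimes r} \]
is logarithmic along every prime divisor $E$ of $\overline X$.
Put $v=v_E$.
If $v$ is trivial on $L$, then $L\subseteq\OO_v$ and $\alpha$ is regular along $E$.
Otherwise $v|_L=ew$ with $w=v_P$, and $\alpha=g\lambda_w^{\otimes r}$ with $w(g)\geq r/m_f(P)\geq0$.
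Since $\lambda_w\in\bigwedge^p\Lambda_v$, this settles the case $E\subseteq D$.
If $E\not\subseteq D$, then $v(g)=ew(g)\geq r$ by \eqref{eq:m}.
As $\lambda_w$ has at most a simple pole along $E$, the form $\alpha$ is regular along $E$.
\end{proof}

\section{The trace of a Lie derivative}

In this section we prove the estimate on which the paper rests.
It says that, under suitable hypotheses, differentiating a form upstairs and taking the trace does not worsen its poles.
Recall that a $k$-derivation $\xi$ of a function field acts on forms and their tensor powers by the Lie derivative $\Lie_\xi$, which is determined by $\Lie_\xi g=\xi(g)$, $\Lie_\xi\,dg=d(\xi(g))$ and the Leibniz rule.

\begin{lemma}\label{lem:key}
Let $(Z,B)$ be an snc pair of dimension $n$ and let $L\subseteq k(Z)$ be a subfield of finite index.
Let $\xi\in\HH^0(Z,T_Z(-\log B))$ and $\alpha\in\omega_L^{\otimes r}$, and assume that $\Lie_\xi\alpha$ is logarithmic on $(Z,B)$.
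Let $w$ be a divisorial valuation of $L$ such that every valuation of $k(Z)$ lying over $w$ has a center on $Z$.
Choose coordinates $y_1,\dots,y_n$ at $w$ and put $\sigma=dy_1\wedge\dots\wedge dy_n$.
Then
\[ \Tr(\Lie_\xi\alpha)\in\OO_w\,\alpha+\OO_w\,\sigma^{\otimes r}. \]
\end{lemma}
\begin{proof}
We may assume $\alpha\neq0$.
The $\OO_w$-module on the right is generated by one of $\alpha$ and $\sigma^{\otimes r}$; call this generator $\tau$.
Let $v$ lie over $w$ with ramification index $e$.
By Lemma~\ref{lem:val}(ii), it is enough to prove that
\begin{equation}\label{eq:goal}
v\bigl(\Lie_\xi\alpha/\tau\bigr)>-e.
\end{equation}

Let $\eta_1=dx_1/x_1,\ \eta_2=dx_2,\dots,\eta_n=dx_n$ be the basis of $\Lambda_v$ from Section~\ref{sec:forms}, and let $\theta_1,\dots,\theta_n$ be a basis of $\Omega^1_Z(\log B)$ at the center $z$ of $v$.
Since $\OO_{Z,z}\subseteq\OO_v$, formula \eqref{eq:dlog} shows that the $\theta_j$ lie in $\Lambda_v$.
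Thus $\theta_j=\sum_iJ_{ji}\eta_i$ for a matrix $J$ with entries in $\OO_v$.
Put $a=v(\det J)$.
(This is the log discrepancy of $v$ with respect to $(Z,B)$.)
We distinguish two cases.

\emph{Suppose that $a\geq e$.}
We have $\theta_1\wedge\dots\wedge\theta_n=\det(J)\lambda_v$, whereas $\sigma=y_1\lambda_w$ is a unit multiple of $x_1^e\lambda_v$ by \eqref{eq:hurwitz}.
Hence $\theta_1\wedge\dots\wedge\theta_n\in\OO_v\sigma$.
As $\Lie_\xi\alpha$ is logarithmic, it lies in $\OO_v\sigma^{\otimes r}\subseteq\OO_v\tau$, and \eqref{eq:goal} follows.

\emph{Suppose that $a<e$.}
Let $\delta_1,\dots,\delta_n$ be the derivations dual to the $\eta_i$, and write $\xi=\sum_ic_i\delta_i$.
Since $\sum_iJ_{ji}c_i=\theta_j(\xi)\in\OO_v$ for all $j$, Cramer's rule gives $v(c_i)\geq-a$.
The $\eta_i$ are closed, so $\Lie_\xi\eta_i=dc_i$.
Writing $\alpha=g\lambda_v^{\otimes r}$, we find
\[ \frac{\Lie_\xi\alpha}{\alpha}=\sum_{i=1}^n\Bigl(c_i\frac{\delta_i(g)}{g}+r\,\delta_i(c_i)\Bigr). \]
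By \eqref{eq:dlog}, we have $v(\delta_i(h))\geq v(h)$ for every rational function $h$.
So every term of the sum has value at least $-a>-e$.
Since $\alpha/\tau\in\OO_w$, this proves \eqref{eq:goal}.
\end{proof}

\section{Rigidity of descending forms}

We now show that the space of descending forms is constant in any family of subfields.
Fix a projective snc pair $(X,D)$ and integers $p,r\geq1$, and let $V$ be as in \eqref{eq:V}.
For a variety $T$, with $F=k(T)$ and $K=k(X\times T)$, we view $V\otimes_kF$ as a subspace of $(\Omega^p_{K/F})^{\otimes r}$.
The following theorem takes the place of \cite[Theorem~5.4]{BJR}, and allows any fiber dimension.

\begin{theorem}[Rigidity]\label{thm:rigid}
Let $F\subseteq L\subseteq K$ be a subfield with $\trdeg_FL=p$, and put
\[ W=(V\otimes_kF)\cap\omega_{L/F}^{\otimes r}. \]
Then $W=W_0\otimes_kF$ for a subspace $W_0\subseteq V$.
\end{theorem}
\begin{proof}
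The $F$-subspace $W$ defines a rational map $\gamma\colon T\ratmap\Grass(V)$ to a Grassmannian of subspaces of $V$, and we must show that $\gamma$ is constant.
Changing the model of $F$, we may assume that $T$ is smooth and projective and that $\gamma$ is a morphism.
Let $\mathcal W\subseteq V\otimes\OO_T$ be the pullback of the tautological subbundle.
For a nonempty open $U\subseteq T$, we have
\[ \mathcal W(U)=(V\otimes\OO(U))\cap\omega_{L/F}^{\otimes r}. \]

\emph{Step 1: a trace map.}
Represent the inclusion $L\subseteq K$ by a smooth $T$-morphism $\phi$ from a dense open of $X\times T$ to a variety $\mathcal Y$ which is smooth over $T$.
Fix a nonempty fiber $G$ of $\phi$ over a closed point.
It is smooth and locally closed of codimension $p$ in some $X\times\{t\}=X$.
By Bertini's theorem, a general $p$-dimensional linear section $Z\subseteq X$ is irreducible, forms an snc pair with $B=D|_Z$, and meets $G$ transversally in at least one point.
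(If $p=\dim X$, then $Z=X$.)
At such a point, the restriction of $\phi$ to $Z\times T$ is \'etale.
It therefore makes $k(Z\times T)$ a finite extension of $L$, say of degree $d$, compatibly with the inclusions of $F$.
Using the trace of this extension, define an $F$-linear map
\[ \pi\colon V\otimes_kF\to\omega_{L/F}^{\otimes r},\qquad \pi(\beta)=\frac1d\Tr\bigl(\beta|_{Z\times T}\bigr). \]
An element of $W$ is the pullback along $\phi$ of a rational form on $\mathcal Y$, and its restriction to $Z\times T$ is the pullback of the same form.
Hence $\pi$ is the identity on $W$.
For $\alpha\in W$ and a $k$-derivation $\xi$ of $F$, set
\[ \nabla_\xi\alpha=\pi\bigl((1\otimes\xi)\alpha\bigr)\in\omega_{L/F}^{\otimes r}. \]
This is $F$-linear in $\xi$, additive in $\alpha$, and satisfies $\nabla_\xi(u\alpha)=\xi(u)\alpha+u\nabla_\xi\alpha$ for $u\in F$.

\smallbreak
\emph{Step 2: $\nabla$ is a connection on $\mathcal W$.}
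Let $U\subseteq T$ be an affine open with \'etale coordinates $t_1,\dots,t_m$, let $\xi=\partial/\partial t_i$, and let $\alpha\in\mathcal W(U)$.
Such opens cover $T$, so it suffices to show that $\nabla_\xi\alpha\in V\otimes\OO(U)$.

For a form $\beta$ relative to $F$, let $\widetilde\beta$ be the absolute form obtained by wedging each of the $r$ tensor factors with $dt_1\wedge\dots\wedge dt_m$.
This operation identifies $\omega_{L/F}^{\otimes r}$ with $\omega_L^{\otimes r}$, and commutes with the trace and with restriction to $Z\times U$.
It also identifies the pullback of $\Omega^p_X(\log D)^{\otimes r}$ to $X\times U$ with a direct summand of $\Omega^{p+m}_{X\times U}(\log(D\times U))^{\otimes r}$.
Consequently,
\begin{equation}\label{eq:criterion}
\beta\in V\otimes\OO(U)\quad\Longleftrightarrow\quad\widetilde\beta\text{ is logarithmic on }(X\times U,D\times U).
\end{equation}
Regard $\xi$ as a vector field on the product $Z\times U$.
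It is tangent to $B\times U$, and $\Lie_\xi$ kills the $dt_j$ as well as all forms pulled back from $Z$.
Therefore, on $Z\times U$, the form $\Lie_\xi\widetilde\alpha$ is the restriction of $\widetilde\beta$ for $\beta=(1\otimes\xi)\alpha\in V\otimes\OO(U)$.
In particular, it is logarithmic on $(Z\times U,B\times U)$, and
\[ \widetilde{\nabla_\xi\alpha}=\frac1d\Tr(\Lie_\xi\widetilde\alpha)\in\omega_L^{\otimes r}. \]

By \eqref{eq:criterion}, we have to check that this form is logarithmic along each prime divisor $E$ of $X\times U$.
If $v_E$ is trivial on $L$, every element of $\omega_L^{\otimes r}$ is regular along $E$.
Otherwise, $v_E$ lies over a divisorial valuation $w$ of $L$ by Lemma~\ref{lem:val}(i), and $\OO(U)\subseteq\OO_w\subseteq\OO_{v_E}$.
As $Z\times U\to U$ is proper, every valuation of $k(Z\times U)$ lying over $w$ has a center on $Z\times U$.
Lemma~\ref{lem:key}, applied to $(Z\times U,B\times U)$, gives
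\[ \widetilde{\nabla_\xi\alpha}\in\OO_w\,\widetilde\alpha+\OO_w\,\sigma^{\otimes r}, \]
where $\sigma$ is a wedge product of differentials of elements of $\OO_w$.
Along $E$, the form $\widetilde\alpha$ is logarithmic by \eqref{eq:criterion}, while $\sigma$ and the elements of $\OO_w$ are regular.
This completes the step.

\smallbreak
\emph{Step 3: $\gamma$ is constant.}
Let $C\to T$ be a morphism from a smooth projective curve.
By Step~2, the pullback of $\det\mathcal W$ to $C$ has a connection.
If $s$ is a nonzero rational section of this line bundle, then $\nabla s/s$ is a rational $1$-form whose residue at each point is the order of $s$ at that point.
By the residue theorem, the line bundle has degree zero.
Its dual is the pullback of the ample Pl\"ucker bundle on $\Grass(V)$.
So $\gamma$ contracts every curve in the projective variety $T$, and is therefore constant.
\end{proof}

\begin{remark}
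The section $Z$ serves only to produce a trace.
Unlike the reduction to generically finite maps in \cite[\S7]{BJR}, the argument does not require inequivalent maps to remain inequivalent on a general linear section.
That property depends on the embedding: the two projections of $(\mathbb A^1\setminus\{0,1\})^2\subset\mathbb P^2$ are inequivalent and of general type, but both are birational on a general line.
\end{remark}

\section{The proof of the finiteness theorems}\label{sec:proof}

It remains to show that infinitely many subfields as in Theorem~\ref{thm:fields} would produce a family contradicting Theorem~\ref{thm:rigid}.

\begin{proof}[Proof of Theorem~\ref{thm:fields}]
Suppose that there are infinitely many such fields $L$.
Each is determined by $V(L)$, so they give infinitely many points of some Grassmannian of $V$.
Let $T$ be a positive-dimensional irreducible component of the closure of this set of points.
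Then $T$ contains a dense set $S$ of closed points $t=[V(L_t)]$, with $L_t$ as in the theorem.
Put $F=k(T)$ and $K=k(X\times T)$.

A nonzero rational function or rational relative form $\beta$ on $X\times T$ has a well-defined and nonzero restriction $\beta_t$ to $X\times\{t\}$ for all $t$ in a dense open of $T$.
Thus an identity between such objects holds as soon as it holds for a dense set of $t$.
The same goes for the proportionality of two forms, which is the vanishing of $2\times2$ minors.
In what follows we shrink $T$ finitely many times, and $S$ with it, so that all restrictions which occur are defined, and those of nonzero objects are nonzero.

Let $\alpha_0,\dots,\alpha_N\in V\otimes\OO(T)$ be a basis of the tautological subbundle.
For $t\in S$, the forms $\alpha_{j,t}$ are a basis of $V(L_t)$, so they are proportional over $k(X)$.
Hence $\alpha_j=g_j\alpha_0$ with $g_j\in K$, and $L_t=k(g_{1,t},\dots,g_{N,t})$ for $t\in S$.
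Since $\trdeg L_t=p$, we may renumber the $g_j$ so that
\[ \sigma=dg_1\wedge\dots\wedge dg_p\in\Omega^p_{K/F} \]
is nonzero.
For $t\in S$, the form $\sigma_t$ is then a basis of $\omega_{L_t}$.
It follows that $\alpha_0=h\sigma^{\otimes r}$ for some $h\in K$, and that $h_t\in L_t$ for $t\in S$.
The identities $\sigma\wedge dg_j=0$ and $\sigma\wedge dh=0$ hold in $\Omega^{p+1}_{K/F}$, because they hold for every $t\in S$.
Therefore the field
\[ L=F(g_1,\dots,g_N,h) \]
has transcendence degree $p$ over $F$, and all the $\alpha_j$ lie in $\omega_{L/F}^{\otimes r}$.

Let $W_0\subseteq V$ be the subspace which Theorem~\ref{thm:rigid} associates with $L$.
As $\alpha_j\in W_0\otimes F$ for all $j$, we have $V(L_t)\subseteq W_0$ for $t\in S$.
Conversely, each member of a basis of $W_0$ is of the form $u\alpha_0$ with $u\in L$.
Writing $u$ as a quotient of polynomials in $g_1,\dots,g_N,h$ with coefficients in $F$, and shrinking $T$ once more, we see that $u_t\in L_t$ for $t\in S$.
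Thus $W_0\subseteq V\cap L_t\,\alpha_{0,t}=V(L_t)$.
So every point of $S$ equals $[W_0]$, which is impossible since $S$ is dense in $T$ and $\dim T>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a dense affine open of $X$ and write it as $\overline X\setminus D$ for a projective snc pair $(\overline X,D)$.
The equivalence class of a dominant rational map $f\colon X\ratmap Y$ is determined by the subfield $k(Y)\subseteq k(\overline X)$.
There is a single class with $\dim Y=0$.
For each $p$ with $1\leq p\leq\dim X$, Proposition~\ref{prop:generate} and Theorem~\ref{thm:fields}, applied to $(\overline X,D)$ with $r=r_p$, show that maps of general type with $\dim Y=p$ give only finitely many subfields.
\end{proof}

\end{document}
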